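\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm, dsfont}
\usepackage{stmaryrd}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\Sn{\mathfrak{S}_{n}}
\newcommand\n{\llbracket n \rrbracket}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Direct Proof of the Multiresolution Decomposition\\ of Incomplete Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cl\'emen\c{c}on, Jakubowicz and Sibony showed that the space of functions on the rankings of $n$ items splits into the constants and one component for each set of at least two items. The component of a set of size $k$ has dimension $d_{k}$, the number of derangements of $k$ objects. Their proof takes this dimension from the homology of the complex of injective words and concludes by counting. We show that the dimension need not be known in advance. Cancelling the marginals of a function one at a time, from small sets to large ones, gives the decomposition in a few lines, and the derangement numbers follow from it. The same step gives the decomposition attached to any observation design. We also include a short proof that the wavelet functions form a basis. No outside result is used beyond elementary linear algebra.
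\end{abstract}

\section{Introduction}

People who are asked for their preferences rarely order a whole catalog $\n = \{1,\dots,n\}$. They order the few items they were shown. If the preferences of a population are described by a function $f$ on the set $\Sn$ of full rankings, a survey on a subset $A$ only reveals the \textit{marginal} $M_{A}f$, whose value at a ranking of $A$ is the sum of $f$ over the full rankings that agree with it. Marginals on overlapping subsets share information, and one would like to separate what is new in $M_{A}f$ from what is already visible on smaller subsets.

This was achieved by Cl\'emen\c{c}on, Jakubowicz and Sibony \cite{CJS14}. Write $L(E)$ for the space of real functions on a finite set $E$, $\mathcal{P}(E)$ for the collection of subsets of $E$ with at least two elements, and $V^{0}\subset L(\Sn)$ for the constants. They consider the space $H_{A}$ of functions on the rankings of $A$ whose marginals on proper subsets all vanish, and carry it by an explicit operator $\phi_{n}$ to a subspace $W_{A}$ of $L(\Sn)$. Their main result \cite[Theorem 2]{CJS14} is that
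\begin{equation}
\label{eq:main}
L(\Sn) = V^{0}\oplus\bigoplus_{A\in\mathcal{P}(\n)}W_{A} \qquad\text{and}\qquad \dim W_{A} = d_{\vert A\vert},
\end{equation}
where $d_{k}$ counts the permutations of $k$ objects with no fixed point.

\subsection{Main contributions}

The proof of \eqref{eq:main} in \cite{CJS14} has four parts:
\begin{enumerate}
\item a computation of the marginals of the elements of $W_{A}$;
\item an induction showing that the sum of the $W_{A}$ is direct;
\item the equality $\dim H_{A} = d_{\vert A\vert}$, quoted from \cite{RSW14};
\item a dimension count showing that the sum fills $L(\Sn)$.
\end{enumerate}
The difficulty is concentrated in the third part. We keep the first, which we reprove from one identity (Lemma \ref{lem:localization}), and replace the other three by a single observation. \textit{If the marginals of $f$ on the proper subsets of $A$ vanish, then $M_{A}f$ belongs to $H_{A}$. It can therefore be cancelled by a unique element of $W_{A}$, and this changes only the marginals on sets that contain $A$.} Repeating the operation gives existence and uniqueness of the decomposition together (Theorem \ref{thm:main}). The value of $\dim H_{A}$ is then read off from the decomposition.

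Stopping the process early gives the decomposition for an arbitrary observation design, \cite[Corollary 1]{CJS14}. For completeness we also prove that the wavelet functions of \cite{CJS14} form a basis, a statement whose proof is left to the reader there. The main theorem does not depend on that last part.

\subsection{Related work}

The spaces $H_{A}$ and $W_{A}$, the operator $\phi_{n}$ and the localization property are due to \cite{CJS14}. The later account \cite{SCJ16} also bases the construction on algebraic topology. Reiner, Saliola and Welker \cite{RSW14} compute $\dim H_{A}$ from the homotopy type of the complex of injective words \cite{Farmer78, BW83}. They also study the filtration of $L(\Sn)$ by the kernels of all marginals of a given size. The filtration used below refines theirs when the subsets are listed by size.

Two ways to obtain $\dim H_{A}$ without topology are known to us. The first views $H_{A}$ as the kernel of the random-to-top shuffle, whose eigenvalue multiplicities are known \cite{Phatarfod91, BHR99}. Brauner, Commins and Reiner \cite{BCR23} build its eigenspaces from kernels on smaller alphabets, and Cao, Li and Zhou \cite[Remark 1.7]{CLZ26} sketch a short derivation of the multiplicities from a polynomial identity, diagonalizability and traces. The second views $H_{A}$ as Specht's space of proper multilinear polynomials \cite{Specht50} (see \cite{Grinberg15} for the link with shuffling) and exhibits $d_{\vert A\vert}$ independent products of commutators in it. An elementary version is in \cite[Lemmas 1.15 and 1.20]{CLZ26}. Substituting either argument for part 3 above gives the simplest earlier proofs of \eqref{eq:main} that we can assemble. Both still need parts 1, 2 and 4. Our proof of \eqref{eq:main} needs neither the spectral argument nor the commutators, and has no separate proofs of directness and spanning.

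Removing lower-order terms one after another is an old device. It underlies Hoeffding's decomposition \cite{Hoeffding48}, the reduction of polynomial identities to proper ones that goes back to Specht, and the structure theorem for $\mathrm{FI}\sharp$-modules \cite{CEF15}. Our contribution is to notice that the localization property of $\phi_{n}$ is all that this device requires, so that the hard input of \cite{CJS14} can be dropped. We have not found this proof of \eqref{eq:main} in the literature.

The wavelet basis is adapted in \cite{CJS14} from work of Ragnarsson and Tenner \cite{RT11}. We treat it by the classical triangularity of bracketed Lyndon words \cite[Chapter 5]{Reutenauer93}, with words read from right to left. The same argument appears in \cite[Lemma 1.15]{CLZ26} for a different bracketing.

\subsection{Outline of the paper}

Section \ref{sec:localization} gives the definitions and the localization lemma. Section \ref{sec:decomposition} proves the main theorem and its version for observation designs. Section \ref{sec:wavelet} deals with the wavelet basis, and Section \ref{sec:conclusion} closes with some remarks.

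\section{Information localization}
\label{sec:localization}

\subsection{Notations}

Fix $n\geq 1$. The symbol $\subset$ allows equality. For $A\subset\n$, let $\Gamma(A)$ be the set of words that use each letter of $A$ exactly once and no other letter. The word $a_{1}\dots a_{k}$ stands for the ranking $a_{1}\prec\dots\prec a_{k}$, so that $\Sn = \Gamma(\n)$. The only element of $\Gamma(\emptyset)$ is the empty word $\overline{0}$, which should not be confused with the zero function. We write elements of $L(\Gamma(A))$ as linear combinations of words and call them \textit{chains}. Concatenation of words on disjoint sets of letters extends bilinearly to chains.

For a word $\pi$ and a set $B$, let $\pi_{\vert B}$ be the word left after erasing the letters outside $B$, and let $\varrho_{a}\pi$ be the word left after erasing the letter $a$. Both operations extend linearly to chains and respect concatenation. The marginal operator on $A\subset\n$ is
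\[
M_{A} : L(\Sn)\rightarrow L(\Gamma(A)), \qquad M_{A}f = f_{\vert A}.
\]
Thus $M_{\n}$ is the identity, and $\varrho_{a}M_{A} = M_{A\setminus\{a\}}$ for $a\in A$.

\subsection{The spaces $H_{A}$ and $W_{A}$}

\begin{definition}
For $A\subset\n$ and $x\in L(\Gamma(A))$, set
\begin{equation}
\label{eq:phi}
\phi_{n}x = \sum_{(u,v)}u\,x\,v \ \in L(\Sn),
\end{equation}
where $(u,v)$ runs over the pairs of possibly empty words such that $uv\in\Gamma(\n\setminus A)$. Define
\[
H_{A} = \{x\in L(\Gamma(A)) \;\vert\; \varrho_{a}x = 0 \text{ for all } a\in A\} \qquad\text{and}\qquad W_{A} = \phi_{n}(H_{A}).
\]
\end{definition}

For a nonempty word $\pi$, the chain $\phi_{n}\pi$ is the indicator function of the full rankings that contain $\pi$ as a contiguous block. For $A\in\mathcal{P}(\n)$, these are therefore exactly the objects of \cite{CJS14}. It is convenient to allow smaller sets too. We have $H_{\emptyset} = \mathbb{R}\overline{0}$ and $\phi_{n}\overline{0} = (n+1)\mathds{1}_{\Sn}$, while $H_{\{a\}} = \{0\}$ because $\varrho_{a}a = \overline{0}\neq 0$. Hence
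\begin{equation}
\label{eq:small}
W_{\emptyset} = V^{0} \qquad\text{and}\qquad W_{\{a\}} = \{0\}.
\end{equation}

\begin{lemma}[Localization]
\label{lem:localization}
Let $A,B\subset\n$ and $x\in H_{A}$. Then
\begin{enumerate}
\item[(a)] $M_{A}\phi_{n}x = (n-\vert A\vert+1)!\;x$;
\item[(b)] $M_{B}\phi_{n}x = 0$ if $B\not\supset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Erasing letters in \eqref{eq:phi} gives
\[
M_{B}\phi_{n}x = \sum_{(u,v)}u_{\vert B}\;x_{\vert B}\;v_{\vert B}.
\]
If $B = A$, every term equals $x$. There are $(n-\vert A\vert+1)!$ terms, since a pair $(u,v)$ is an ordering of the $n-\vert A\vert$ missing letters and one separator. If some $a\in A$ lies outside $B$, then $x_{\vert B} = (\varrho_{a}x)_{\vert B} = 0$ and every term vanishes.
\end{proof}

\section{The multiresolution decomposition}
\label{sec:decomposition}

\subsection{The decomposition of $L(\Sn)$}

\begin{theorem}[Multiresolution decomposition]
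\label{thm:main}
For every $n\geq 1$,
\[
L(\Sn) = V^{0}\oplus\bigoplus_{A\in\mathcal{P}(\n)}W_{A}.
\]
For each $A\in\mathcal{P}(\n)$, the operator $\phi_{n}$ is an isomorphism from $H_{A}$ onto $W_{A}$, and both spaces have dimension $d_{\vert A\vert}$.
\end{theorem}

\begin{proof}
List all the subsets of $\n$ as $A_{1},\dots,A_{N}$, in any order that puts each set after its proper subsets. For $1\leq i\leq N+1$, let
\[
K_{i} = \{f\in L(\Sn) \;\vert\; M_{A_{j}}f = 0 \text{ for all } j<i\}.
\]
Then $K_{1} = L(\Sn)$, and $K_{N+1} = \{0\}$ because $M_{\n}$ is the identity.

Fix $i\leq N$ and write $A = A_{i}$. No earlier set contains $A$, so $\phi_{n}$ maps $H_{A}$ into $K_{i}$ by Lemma \ref{lem:localization}(b). For $a\in A$, the set $A\setminus\{a\}$ is earlier than $A$ and $\varrho_{a}M_{A} = M_{A\setminus\{a\}}$, so $M_{A}$ maps $K_{i}$ into $H_{A}$. By Lemma \ref{lem:localization}(a), the composite
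\[
H_{A}\xrightarrow{\ \phi_{n}\ }K_{i}\xrightarrow{\ M_{A}\ }H_{A}
\]
is a nonzero multiple of the identity. The first map is thus injective, and $K_{i}$ is the direct sum of the image of the first map and the kernel of the second:
\begin{equation}
\label{eq:step}
K_{i} = W_{A_{i}}\oplus K_{i+1}.
\end{equation}
Applying \eqref{eq:step} for $i = 1,\dots,N$ gives $L(\Sn) = \bigoplus_{A\subset\n}W_{A}$. By \eqref{eq:small}, this is the stated decomposition.

Relabeling the letters shows that $\dim H_{A}$ is a number $h_{\vert A\vert}$ that depends only on $\vert A\vert$, and not on $n$. For every $n\geq 1$ we now have
\[
\sum_{k=0}^{n}\binom{n}{k}h_{k} = n! = \sum_{k=0}^{n}\binom{n}{k}d_{k},
\]
on the left by taking dimensions in the decomposition, and on the right by sorting permutations according to the set of points they move. Since $h_{0} = d_{0} = 1$, induction on $n$ gives $h_{n} = d_{n}$.
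\end{proof}

The proof also computes the components. Go through the list of subsets, and at the set $A$ subtract $\phi_{n}M_{A}g/(n-\vert A\vert+1)!$ from the current remainder $g$. The chain subtracted is the component in $W_{A}$.

\begin{example}
Take $n = 3$ and $f = 123$. The empty set removes $\frac{1}{6}\mathds{1}_{\mathfrak{S}_{3}}$, and the singletons remove nothing. Each pair $a<b$ then sees the marginal $\frac{1}{2}(ab-ba)$ and removes $\frac{1}{4}\phi_{3}(ab-ba)$. These three chains add up to $\frac{1}{2}(123-321)$. The remainder $\frac{1}{2}(123+321)-\frac{1}{6}\mathds{1}_{\mathfrak{S}_{3}}$ has zero marginal on every pair, and is the component in $W_{\{1,2,3\}}$.
\end{example}

\subsection{The decomposition for an observation design}

An \textit{observation design} is a nonempty collection $\mathcal{A}\subset\mathcal{P}(\n)$. Write $M_{\mathcal{A}}f = (M_{A}f)_{A\in\mathcal{A}}$, and let $\mathbb{M}_{\mathcal{A}} = M_{\mathcal{A}}(L(\Sn))$ be the space of families of marginals that can be observed.

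\begin{corollary}
\label{cor:design}
Let $\mathcal{A}$ be an observation design and $\mathcal{B} = \bigcup_{A\in\mathcal{A}}\mathcal{P}(A)$. Then
\[
L(\Sn) = \ker M_{\mathcal{A}}\oplus V^{0}\oplus\bigoplus_{B\in\mathcal{B}}W_{B}
\qquad\text{and}\qquad
\mathbb{M}_{\mathcal{A}} = M_{\mathcal{A}}(V^{0})\oplus\bigoplus_{B\in\mathcal{B}}M_{\mathcal{A}}(W_{B}).
\]
In particular, $\dim\mathbb{M}_{\mathcal{A}} = 1+\sum_{B\in\mathcal{B}}d_{\vert B\vert}$.
\end{corollary}

\begin{proof}
Suppose that $s$ subsets of $\n$ are contained in some member of $\mathcal{A}$. List them first, by increasing size, and then list the other subsets by increasing size. Each set comes after its proper subsets, so \eqref{eq:step} applies. Moreover $K_{s+1} = \ker M_{\mathcal{A}}$, because $M_{B}f = (M_{A}f)_{\vert B}$ when $B\subset A$. The first equality is \eqref{eq:step} applied for $i = 1,\dots,s$. It shows that $M_{\mathcal{A}}$ maps $V^{0}\oplus\bigoplus_{B\in\mathcal{B}}W_{B}$ isomorphically onto $\mathbb{M}_{\mathcal{A}}$, which gives the rest.
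\end{proof}

\section{The wavelet basis}
\label{sec:wavelet}

\subsection{The wavelet chains}

A nonempty word with distinct letters is a \textit{Lyndon word} if it starts with its smallest letter. To such a word $w$ we attach a chain $\beta(w)$. If $w$ is a single letter, $\beta(w) = w$. Otherwise write $w = uv$, where $v$ starts with the second smallest letter of $w$. Then $u$ and $v$ are Lyndon words, and we set
\[
\beta(w) = \beta(u)\beta(v)-\beta(v)\beta(u).
\]

For $A\in\mathcal{P}(\n)$, let $\mathcal{D}_{A}$ be the set of permutations of $\n$ that move exactly the points of $A$. Each $\tau\in\mathcal{D}_{A}$ has a unique \textit{standard cycle form} $(w_{1})\dots(w_{r})$, in which the $w_{i}$ are Lyndon words of length at least two whose first letters increase with $i$. Define
\[
x_{\tau} = \beta(w_{1})\dots\beta(w_{r}) \qquad\text{and}\qquad \psi_{\tau} = \phi_{n}x_{\tau},
\]
and let $\psi_{id} = \mathds{1}_{\Sn}$. For instance, $x_{(134)(25)} = (134-143-341+431)(25-52)$.

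These are the chains produced by \cite[Algorithm 1]{CJS14}. That algorithm turns the gaps between adjacent letters of a cycle into commutators, in decreasing order of the letter that follows the gap. The last gap treated in a cycle is thus the one before its second smallest letter, which is the recursion defining $\beta$.

\subsection{The basis of $L(\Sn)$}

Order $\Gamma(A)$ lexicographically, reading words from right to left. The \textit{lowest word} of a nonzero chain is the smallest word that has a nonzero coefficient in it. We write $\widetilde{w}$ for the word $w$ reversed.

\begin{lemma}
\label{lem:lowest}
Let $\tau\in\mathcal{D}_{A}$ have standard cycle form $(w_{1})\dots(w_{r})$. Then $x_{\tau}\in H_{A}$, and the lowest word of $x_{\tau}$ is $\widetilde{w}_{1}\dots\widetilde{w}_{r}$.
\end{lemma}

\begin{proof}
Let $w = uv$ be a Lyndon word of length at least two, split as above. We first show by induction on its length that $\varrho_{a}\beta(w) = 0$ for every letter $a$ of $w$. The letter $a$ occurs in just one of the factors $\beta(u)$ and $\beta(v)$. Erasing it turns that factor into $\overline{0}$ if the factor is a single letter, and into $0$ otherwise. In both cases the commutator vanishes. Each $a\in A$ occurs in some $w_{i}$, so $x_{\tau}\in H_{A}$.

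When two chains on disjoint sets of letters are concatenated, no cancellation occurs and their lowest words are concatenated. It therefore suffices to show that the lowest word of $\beta(w)$ is $\widetilde{w}$, which is clear for a single letter. By induction, the lowest word of $\beta(v)\beta(u)$ is $\widetilde{v}\widetilde{u} = \widetilde{w}$, and it ends with the smallest letter of $w$. Every word of $\beta(u)\beta(v)$ ends with a letter of $v$, and so is greater than $\widetilde{w}$.
\end{proof}

\begin{theorem}
\label{thm:basis}
For each $A\in\mathcal{P}(\n)$, the family $(x_{\tau})_{\tau\in\mathcal{D}_{A}}$ is a basis of $H_{A}$, and $(\psi_{\tau})_{\tau\in\mathcal{D}_{A}}$ is a basis of $W_{A}$. As $\tau$ runs over all permutations of $\n$, the functions $\psi_{\tau}$ form a basis of $L(\Sn)$.
\end{theorem}

\begin{proof}
The word $\widetilde{w}_{1}\dots\widetilde{w}_{r}$ determines $\tau$. Indeed, $\widetilde{w}_{1}$ is the prefix that ends at the smallest letter, and one continues in the same way with what is left. By Lemma \ref{lem:lowest}, the $x_{\tau}$ for $\tau\in\mathcal{D}_{A}$ are thus $d_{\vert A\vert}$ elements of $H_{A}$ with distinct lowest words, so they are linearly independent. All three assertions now follow from Theorem \ref{thm:main}.
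\end{proof}

\section{Conclusion and perspectives}
\label{sec:conclusion}

The multiresolution decomposition, its dimensions and its version for observation designs all come from the splitting \eqref{eq:step}. That splitting uses only two facts about $\phi_{n}$: on $H_{A}$, its marginal on $A$ is a nonzero multiple of the identity, and its marginals on sets that do not contain $A$ vanish. Any other embedding with these properties also yields a decomposition. One example is obtained by keeping only the terms of \eqref{eq:phi} in which $v$ is empty. This freedom may help in choosing components suited to a given statistical task.

We have not revisited the separate description of $\bigoplus_{\vert A\vert = k}W_{A}$ by standard Young tableaux, which \cite[Theorem 3]{CJS14} takes from \cite{RSW14} and which plays no part in the main theorem.

\begin{thebibliography}{99}

\bibitem{BHR99}
P.~Bidigare, P.~Hanlon and D.~Rockmore.
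A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements.
\textit{Duke Math. J.}, 99:135--174, 1999.

\bibitem{BW83}
A.~Bj\"orner and M.~Wachs.
On lexicographically shellable posets.
\textit{Trans. Amer. Math. Soc.}, 277:323--341, 1983.

\bibitem{BCR23}
S.~Brauner, P.~Commins and V.~Reiner.
Invariant theory for the free left-regular band and a $q$-analogue.
\textit{Pacific J. Math.}, 322, 2023. arXiv:2206.11406.

\bibitem{CLZ26}
J.~Cao, Y.~Li and J.~Zhou.
On the linearized Fay relations satisfied by elliptic multiple zeta values.
arXiv:2612.04760, 2026.

\bibitem{CEF15}
T.~Church, J.~S. Ellenberg and B.~Farb.
FI-modules and stability for representations of symmetric groups.
\textit{Duke Math. J.}, 164:1833--1910, 2015.

\bibitem{CJS14}
S.~Cl\'emen\c{c}on, J.~Jakubowicz and E.~Sibony.
Multiresolution analysis of incomplete rankings.
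arXiv:1403.1994, 2014.

\bibitem{Farmer78}
F.~D. Farmer.
Cellular homology for posets.
\textit{Math. Japon.}, 23:607--613, 1978/79.

\bibitem{Grinberg15}
D.~Grinberg.
The signed random-to-top operator on tensor space (draft).
arXiv:1505.01201, 2015.

\bibitem{Hoeffding48}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\textit{Ann. Math. Statist.}, 19:293--325, 1948.

\bibitem{Phatarfod91}
R.~M. Phatarfod.
On the matrix occurring in a linear search problem.
\textit{J. Appl. Probab.}, 28:336--346, 1991.

\bibitem{RT11}
K.~Ragnarsson and B.~E. Tenner.
Homology of the boolean complex.
\textit{J. Algebraic Combin.}, 34:617--639, 2011.

\bibitem{RSW14}
V.~Reiner, F.~Saliola and V.~Welker.
Spectra of symmetrized shuffling operators.
\textit{Mem. Amer. Math. Soc.}, 228(1072), 2014. arXiv:1102.2460.

\bibitem{Reutenauer93}
C.~Reutenauer.
\textit{Free Lie Algebras}.
Oxford University Press, 1993.

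\bibitem{SCJ16}
E.~Sibony, S.~Cl\'emen\c{c}on and J.~Jakubowicz.
A multiresolution analysis framework for the statistical analysis of incomplete rankings.
arXiv:1601.00399, 2016.

\bibitem{Specht50}
W.~Specht.
Gesetze in Ringen. I.
\textit{Math. Z.}, 52:557--589, 1950.

\end{thebibliography}

\end{document}
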